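\documentclass{amsart}
\usepackage{amssymb, fullpage, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\arrank}{ar-rk}
\DeclareMathOperator{\rank}{rank}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{Hankel Index and Almost Real Rank: a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hankel index of a real variety is the least rank of a functional that
separates a nonnegative quadric from the sums of squares. A theorem of
Blekherman, Chen and Jung states that for the projection of a rational normal
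curve from a binary form $F$, this index is the almost real rank of $F$ minus
two. We show that the statement needs a correction: it has counterexamples in
every degree $d\ge 7$. It becomes true for all the centers they consider once
``simple real roots'' is replaced by ``real roots of odd multiplicity'' in the
definition of the rank. We give a short proof of the corrected formula, in which
the upper bound comes from minimizing a Rayleigh quotient and the lower bound
from a dimension count. We then deduce the original formula in every case where
it is true, and describe the exceptions exactly.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Hilbert \cite{Hil}, real algebraic geometers have asked when a
nonnegative form must be a sum of squares. For a real projective variety $X$
with coordinate ring $R(X)$, the question concerns two convex cones
$\Sigma_X\subseteq P_X$ in $R(X)_2$. The first consists of the sums of squares
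of linear forms, and the second of the quadrics that are nonnegative on
$X(\RR)$. For irreducible nondegenerate $X$ with dense real points, they agree
exactly when $X$ has minimal degree \cite{BSmV}.

When the cones differ, so do their duals $P_X^\star\subseteq\Sigma_X^\star$. The
\emph{rank} of $\ell\in R(X)_2^\star$ is the rank of the quadratic form
$f\mapsto\ell(f^2)$ on $R(X)_1$. Blekherman, Sinn and Velasco used it to measure
the difference.

\begin{definition}[\cite{BSiV}]
The \emph{Hankel index} $\eta(X)$ is the least rank of an element of
$\Sigma_X^\star\setminus P_X^\star$.
\end{definition}

\noindent
Allowing only extreme rays of $\Sigma_X^\star$ gives the same number. Indeed, an
element of $\Sigma_X^\star\setminus P_X^\star$ is a sum of extreme rays of no
greater rank, and one of them lies outside $P_X^\star$.

In \cite{BSiV} the Hankel index was bounded below by $\alpha(X)+1$, where
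$\alpha(X)$ is the Green--Lazarsfeld index. Blekherman, Chen and Jung \cite{BCJ}
found the first varieties for which this bound is strict. They are curves
$X=\pi_p(C_d)$, obtained by projecting the rational normal curve
$C_d\subseteq\PP^d$ from a real point $p$ outside its third secant variety
$C_d^3$. The point $p$ corresponds to a binary form $F$ of degree $d$. The
\emph{almost real rank} $\arrank(F)$ is the least degree $r$ of a form apolar to
$F$ that has at least $r-2$ simple real roots. The main result
\cite[Theorem 1.2]{BCJ} asserts that
\begin{equation}\label{eq:BCJ}
\eta(X)=\arrank(F)-2 .
\end{equation}
(Throughout, statements and numbering from \cite{BCJ} are those of the arXiv
text.)

In this generality \eqref{eq:BCJ} is false, as Example~\ref{ex:counter} shows by
a direct computation. We prove it whenever it is true, and we compute $\eta(X)$
in the remaining cases too. Let $\rho(F)$ be the least degree $r$ of a form
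apolar to $F$ that has at least $r-2$ distinct real roots \emph{of odd
multiplicity}. The apolar ideal of $F$ has two generators, of degrees
$d_1\le d_2$. Call $F$ \emph{exceptional} if $d_1<d_2$ and the generator of
degree $d_1$ has one real triple root, all its other roots being real and simple.

\begin{theorem}\label{thm:main}
Let $p\in\PP^d\setminus C_d^3$ be a real point with binary form $F$, and let
$X=\pi_p(C_d)$. Then
\[
\eta(X)=\rho(F)-2 .
\]
If $F$ is not exceptional, then $\rho(F)=\arrank(F)$, so \eqref{eq:BCJ} holds.
If $F$ is exceptional, then $\rho(F)=d_1<d_2=\arrank(F)$, so \eqref{eq:BCJ}
fails.
\end{theorem}

We keep the framework of \cite{BCJ}. A functional is viewed as a quadratic form
on binary forms of degree $d$ with one negative eigenvalue, and the generator of
its kernel is compared with the apolar ideal of $F$. The arguments inside this
framework are much shorter. For the upper bound, \cite{BCJ} decomposes $F$,
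solves an equation for the weights in each of three root configurations, and
checks that the resulting kernels have no basepoints. Here we subtract from one
functional as large a multiple of a sum of point evaluations as positivity
allows. For the lower bound, \cite{BCJ} perturbs four patterns of roots and
follows the eigenvalues, treats triple roots separately, and proves apolarity in
two further cases. Here apolarity takes one sentence, and one dimension count
handles all root patterns. We use no Waring decompositions and no basepoints.
The only results quoted are Theorem~\ref{thm:syl} and the fact that nonnegative
binary forms are sums of squares.

Several ingredients are classical. Separating functionals supported on points in
special position go back to Hilbert, and were developed in
\cite{Ble12,BSmV,BCJ}. The subtraction step is a case of Finsler's argument on
pencils of quadratic forms \cite{Fin}. The dimension count is the usual bound on
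isotropic subspaces of an indefinite Hermitian form \cite{Pon}, applied as in
the standard proof that orthogonal polynomials have real zeros. A complete count
of the negative eigenvalues of finite rank Hankel operators, which we do not
need, is given in \cite[Theorem 1.1]{Yaf}.

Sections~\ref{sec:apolarity} and~\ref{sec:quadrics} fix notation and restate the
problem in terms of binary forms. Section~\ref{sec:example} gives the
counterexample. The two inequalities in $\eta(X)=\rho(F)-2$ are proved in
Sections~\ref{sec:upper} and~\ref{sec:lower}, and Section~\ref{sec:compare}
compares $\rho$ with the almost real rank.

\section{Apolarity and two ranks}\label{sec:apolarity}

\subsection{Apolar ideals}
Let $S=\RR[x,y]$. For a form $g$, write $(g)_n$ for the space of its multiples
of degree $n$, which is zero if $\deg g>n$. Put
$\langle f,G\rangle=f(\partial_x,\partial_y)\,G$. This is a perfect pairing on
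each $S_n$. The \emph{apolar ideal} of $G\in S_n$ is
$(G)^\perp=\{f\in S\mid\langle f,G\rangle=0\}$. For any form $g$,
\begin{equation}\label{eq:member}
g\in (G)^\perp\iff \langle f,G\rangle=0\ \text{ for all } f\in (g)_n .
\end{equation}
Both sides hold if $\deg g>n$. Otherwise use
$\langle ag,G\rangle=\langle a,\langle g,G\rangle\rangle$ and the perfectness of
the pairing in degree $n-\deg g$.

We identify $\PP^d$ with the projective space of binary forms of degree $d$, so
that $C_d$ is the curve of $d$-th powers. Let $C_d^k$ be the closure of the
union of the spans of $k$ points of $C_d$. The following facts go back to
Sylvester; see \cite[Section 1.3]{IK}, and also \cite[Theorem 2.2]{Ble15} for
part (1) over $\RR$.

\begin{theorem}\label{thm:syl}
Let $0\ne G\in S_n$.
\begin{enumerate}
\item The ideal $(G)^\perp$ is generated by two coprime real forms
$G_\perp,G^\circ$ with $\deg G_\perp\le\deg G^\circ$ and
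$\deg G_\perp+\deg G^\circ=n+2$.
\item The point $[G]$ lies in $C_n^k$ if and only if $\deg G_\perp\le k$.
\end{enumerate}
\end{theorem}

\subsection{Weak almost reality}
Roots of binary forms are always taken in $\PP^1$.

\begin{definition}
A nonzero form $g\in S_r$ is \emph{almost real} if it has at least $r-2$ simple
real roots \cite[Definition 2.8]{BCJ}. It is \emph{weakly almost real} if it has
at least $r-2$ distinct real roots of odd multiplicity. The least degrees of such
forms in $(F)^\perp$ are denoted $\arrank(F)$ and $\rho(F)$ respectively.
\end{definition}

If $F\in S_d$, then $S_{d+1}\subseteq(F)^\perp$, so
$\deg F_\perp\le\rho(F)\le\arrank(F)\le d+1$.

\begin{remark}\label{rem:quartic}
Remove from $g$ one linear factor for each real root of odd multiplicity. Up to
sign, what remains is a product $N$ of nonnegative quadratic forms, and every
nonnegative factor of $g$ divides $N$. Weak almost reality means
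$\deg N\le 2$. Hence
\begin{center}
\emph{$g$ is weakly almost real if and only if it has no nonnegative factor of
degree $4$.}
\end{center}
In particular, the property passes to divisors. Also, a weakly almost real form
is almost real unless $N$ is a multiple of the square of one of the removed
factors. In that case $g$ has one real triple root and all its other roots are
real and simple, and we say that $g$ is of \emph{triple type}.
\end{remark}

\section{From quadrics to binary forms}\label{sec:quadrics}

From now on $p=[F]$ is a real point outside $C_d^3$, so that
$\deg F_\perp\ge4$, and $X=\pi_p(C_d)$. The linear forms vanishing at $p$ pull
back to the hyperplane
\[
H=\{f\in S_d\mid\langle f,F\rangle=0\}.
\]
Thus $R(X)_1=H$, and $R(X)_2\subseteq S_{2d}$ is spanned by the products of two
elements of $H$. By \eqref{eq:member}, a form $g$ lies in $(F)^\perp$ exactly
when $(g)_d\subseteq H$.

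For $\ell\in S_{2d}^\star$, let $Q_\ell$ be the quadratic form
$f\mapsto\ell(f^2)$ on $S_d$, and let $q_\ell$ be its restriction to $H$. The
kernel of a quadratic form means the kernel of its bilinear form, and PSD stands
for positive semidefinite.

\begin{lemma}\label{lem:kernel}
Suppose that $q_\ell$ is PSD and $Q_\ell$ is not. Then there is a nonzero form
$g\in(F)^\perp$ such that $\ell$ vanishes on $(g)_{2d}$ and
\[
\deg g=\rank Q_\ell\le\rank q_\ell+2 .
\]
\end{lemma}

\begin{proof}
Write $\ell=\langle\cdot,L\rangle$ with $0\neq L\in S_{2d}$, and take
$g=L_\perp$. Then $\ell$ vanishes on $(g)_{2d}$. Theorem~\ref{thm:syl} gives
$\deg g\le d+1\le\deg L^\circ$, so by \eqref{eq:member} we have
$\ker Q_\ell=(L)^\perp_d=(g)_d$. This space has codimension $\deg g$ in $S_d$,
so $\deg g=\rank Q_\ell$. The kernel lies in $H$, since otherwise
$S_d=H+\ker Q_\ell$ and $Q_\ell$ would be PSD; hence $g\in(F)^\perp$. Finally,
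deleting a row and a column of a matrix lowers its rank by at most two.
\end{proof}

\begin{lemma}\label{lem:cones}
We have $R(X)_2=S_{2d}$. A functional $\ell$ lies in
$\Sigma_X^\star\setminus P_X^\star$ if and only if $q_\ell$ is PSD and $Q_\ell$
is not.
\end{lemma}

\begin{proof}
Suppose that a nonzero $\ell\in S_{2d}^\star$ vanishes on $R(X)_2$. Then
$q_\ell=0$, while $Q_\ell\ne0$ because squares span $S_{2d}$. So
Lemma~\ref{lem:kernel} applies to $\ell$ or to $-\ell$, and gives
$\deg F_\perp\le2$, a contradiction.

As $p$ lies on no secant line, $\pi_p$ is injective on $C_d(\CC)$. It commutes
with conjugation, so every real point of $X$ comes from a real point of $C_d$.
Therefore $P_X$ is the cone of nonnegative forms in $S_{2d}$, and these are the
sums of squares of elements of $S_d$. So $\ell\in P_X^\star$ means that $Q_\ell$
is PSD. By definition, $\ell\in\Sigma_X^\star$ means that $q_\ell$ is PSD.
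\end{proof}

\section{A binomial example}\label{sec:example}

\begin{example}\label{ex:counter}
Let $d\ge7$ and $F=\binom d2x^{d-2}y^2-y^d$. The forms $xy^3$ and
$x^{d-2}+y^{d-2}$ are apolar to $F$. Being coprime, they are not both multiples
of $F_\perp$, so $\deg F^\circ\le d-2$. By Theorem~\ref{thm:syl} we get
$F_\perp=xy^3$ and $\deg F^\circ=d-2$, and $[F]\notin C_d^3$. Every apolar form
of degree less than $d-2$ is divisible by $y^3$, so it is not almost real. Thus
\eqref{eq:BCJ} predicts $\eta(X)\ge d-4\ge3$.

Set $x=1$ and $y=t$. For $f=\sum_{i=0}^d a_it^i$ we have
$\langle f,F\rangle=d!\,(a_2-a_d)$. So $H=\{a_2=a_d\}$, and $X$ is parametrized
by
\[
[z_0:\dots:z_{d-1}]=[\,1:t:t^2+t^d:t^3:\dots:t^{d-1}\,].
\]
Let $\ell\in S_{2d}^\star$ be the sum of the coefficients of $1$, $t^2$ and
$t^{2d}$. For $f\in H$,
\[
\ell(f^2)=a_0^2+(2a_0a_2+a_1^2)+a_d^2=(a_0+a_2)^2+a_1^2 .
\]
So $\ell$ lies in $\Sigma_X^\star$ and has rank $2$. The quadric
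$z_0^2-2z_1^2+z_1z_3=(1-t^2)^2$ is nonnegative on $X$, and $\ell$ takes the
value $-1$ on it. Hence $\ell\notin P_X^\star$ and $\eta(X)\le2$, which
contradicts \eqref{eq:BCJ}.
\end{example}

\begin{remark}
The step of \cite{BCJ} that fails is the exclusion of triple roots in the proof
of Theorem 6.1 there. In the notation above, the second order term at a triple
root is represented by a multiple of $a_0a_2$, which produces a zero on the
diagonal of a PSD matrix. But the coefficient of $t^2$ in $f^2$ is
$2a_0a_2+a_1^2$, so that diagonal entry need not vanish.
\end{remark}

\section{Construction of a separating functional}\label{sec:upper}

\begin{theorem}\label{thm:upper}
We have $\eta(X)\le\rho(F)-2$.
\end{theorem}

\begin{proof}
Let $g\in(F)^\perp$ be weakly almost real of degree $r=\rho(F)$, so that
$4\le r\le d+1$. Choose a real affine coordinate $t$ on $\PP^1$ in which
$\infty$ is not a root of $g$. We identify $S_n$ with the polynomials in $t$ of
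degree at most $n$, and scale $g$ to be monic. Put $A=\RR[t]/(g)$.

The map $S_d\to A$ is onto, and its kernel $(g)_d$ lies in $H$. So $H$ is the
preimage of a hyperplane $\overline H\subseteq A$. By minimality of $r$ and
Remark~\ref{rem:quartic}, no proper divisor of $g$ is apolar to $F$. Since the
nonzero ideals of $A$ are generated by these divisors,
\begin{equation}\label{eq:noideal}
\overline H\text{ contains no nonzero ideal of }A .
\end{equation}
We will find $\ell\in A^\star$ such that the form $a\mapsto\ell(a^2)$ is PSD and
singular on $\overline H$, but is not PSD on $A$. As $\dim\overline H=r-1$,
Lemma~\ref{lem:cones} then shows that the pullback of $\ell$ to $S_{2d}$ is an
element of $\Sigma_X^\star\setminus P_X^\star$ of rank at most $r-2$.

Let $t_1,\dots,t_{r-2}$ be distinct real roots of $g$ of odd multiplicity, and
write $g=hk$ with $h=\prod_i(t-t_i)$. The quadratic $k$ is either coprime to $h$
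or equal to some $(t-t_i)^2$. In both cases $k\nmid h$, so $h^2\ne0$ in $A$. The
ideal $I=hA$ of elements vanishing at every $t_i$ has dimension $2$. By
\eqref{eq:noideal}, $I\cap\overline H$ is a line $\RR v$, and this line is not an
ideal. Hence $vA=I$, and so $v^2\ne0$.

\smallskip
\emph{Step 1: there is $\mu\in A^\star$ with $\mu(v^2)=1$ such that every
$\ell\in A^\star$ agreeing with $\mu$ on $I$ is negative on some square.}

If $k$ is coprime to $h$, then $I^2=I$, so the squares of elements of $I$ span
$I$. Choose $u\in I$ with $u^2$ and $v^2$ linearly independent, and take $\mu$
with $\mu(v^2)=1$ and $\mu(u^2)=-1$.

If $k=(t-t_i)^2$, take any $\mu$ with $\mu(v^2)=1$. Write $v=(t-t_i)w$ and put
$u=(t-t_i)v$. Then $uw=v^2$ and $u^2=kv^2=0$. So
$\ell((w+cu)^2)=\ell(w^2)+2c$, which is negative for suitable $c\in\RR$.

\smallskip
\emph{Step 2: adjusting $\mu$ by point evaluations.}

Let $\sigma(a)=\sum_i a(t_i)$ and $U=\{a\in\overline H\mid\mu(av)=0\}$. Then
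$\overline H=\RR v\oplus U$, so $U\neq0$ and $U\cap I=0$. Thus $\sigma(a^2)$ is
positive definite on $U$, and we may define
\[
\lambda=\min_{0\ne a\in U}\frac{\mu(a^2)}{\sigma(a^2)},
\qquad \ell=\mu-\lambda\sigma .
\]
Since $\sigma$ vanishes on $I$, Step 1 shows that $\ell$ is negative on some
square. For $a\in U$ and $c\in\RR$, on the other hand,
\[
\ell\big((cv+a)^2\big)=c^2+\mu(a^2)-\lambda\sigma(a^2)\ge0 ,
\]
with equality when $c=0$ and $a$ attains the minimum. So the form is PSD and
singular on $\overline H$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
We have $\eta(X)\ge\rho(F)-2$.
\end{theorem}

\begin{proof}
Let $\ell\in\Sigma_X^\star\setminus P_X^\star$ and $s=\rank Q_\ell$.
Lemmas~\ref{lem:cones} and~\ref{lem:kernel} give a form $g\in(F)^\perp$ of
degree $s\le\rank q_\ell+2$ such that $\ell$ vanishes on $(g)_{2d}$. It suffices
to show that $g$ is weakly almost real.

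If it is not, then $g$ has a nonnegative quartic factor by
Remark~\ref{rem:quartic}. So $g=k\bar kh$, with $k$ a complex quadratic form and
$h$ real. The multiples of $kh$ form a subspace of codimension $s-2$ in
$\CC[x,y]_d$. Since $Q_\ell$ is PSD on a hyperplane, it has at most one negative
eigenvalue, so it is positive definite on a subspace $V\subseteq S_d$ of
dimension $s-1$. By comparing dimensions, some nonzero $f=f_1+if_2$ with
$f_1,f_2\in V$ is a multiple of $kh$. Then $g$ divides $f\bar f=f_1^2+f_2^2$,
which gives the contradiction
\[
0=\ell(f_1^2+f_2^2)=Q_\ell(f_1)+Q_\ell(f_2)>0 . \qedhere
\]
\end{proof}

\section{Comparison with almost real rank}\label{sec:compare}

We have proved that $\eta(X)=\rho(F)-2$. It remains to decide when a triple root
can be avoided. Write $d_1=\deg F_\perp$ and $d_2=\deg F^\circ$, so that $F$ is
exceptional when $d_1<d_2$ and $F_\perp$ is of triple type.

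\begin{lemma}\label{lem:perturb}
If $(F)^\perp$ contains a form $g$ of triple type and degree $r\ge d_2$, then
$\arrank(F)\le r$.
\end{lemma}

\begin{proof}
Let $z$ be the triple root. One of the coprime forms $F_\perp,F^\circ$ is nonzero
at $z$, so some $k\in(F)^\perp_r$ is nonzero at $z$. Near $z$ we have
$g/k=\tau^3$ for a real analytic local coordinate $\tau$. For small
$\epsilon\ne0$, the apolar form $g-\epsilon^3k$ therefore has a simple real root
at $\tau=\epsilon$. It also has one near each of the $r-3$ simple real roots of
$g$, so it is almost real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The formula for $\eta(X)$ follows from Theorems~\ref{thm:upper}
and~\ref{thm:lower}.

Suppose that $F$ is not exceptional, and let $g\in(F)^\perp$ be weakly almost
real of degree $r=\rho(F)$. We must show that $\arrank(F)\le r$, and may assume
that $g$ is of triple type. If $r<d_2$, then $F_\perp$ divides $g$. Minimality
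of $r$ then makes $g$ a scalar multiple of $F_\perp$, so $F$ would be
exceptional. Hence $r\ge d_2$, and Lemma~\ref{lem:perturb} applies.

Now suppose that $F$ is exceptional. Then $\rho(F)=d_1$. Apolar forms of degree
less than $d_2$ are multiples of $F_\perp$, so they have a root of multiplicity
at least three, and $\arrank(F)\ge d_2$. For the reverse inequality, multiply
$F_\perp$ by $d_2-d_1$ new distinct real linear factors and apply
Lemma~\ref{lem:perturb}.
\end{proof}

\begin{remark}
The inequality ``$\le$'' in \eqref{eq:BCJ} always holds. Equality holds for
$d=6$, where $d_1=d_2=4$. It also holds whenever $F_\perp$ has no root of
multiplicity exactly three, in particular for all monomials outside $C_d^3$.

The conclusion of \cite{BCJ} that $\eta(X)-\alpha(X)$ is unbounded is therefore
unaffected. For instance, $F=x^{d-3}y^3$ with $d\ge6$ has apolar ideal
$(y^4,x^{d-2})$. Since $y^4$ is a nonnegative quartic, $\rho(F)\ge d-2$ and
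$\eta(X)\ge d-4$. By contrast, Park's formula $\alpha(X)=d_1-3$
\cite[Theorem 1.1]{Park} gives $\alpha(X)=1$.
\end{remark}

\end{document}
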